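\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\obl}{\mathsf{obl}}
\newcommand{\e}{\varepsilon}
\newcommand{\alg}[1]{\ensuremath{\text{\textsc{#1}}}}
\newcommand{\opt}{\alg{Opt}}
\newcommand{\lru}{\alg{Lru}}
\newcommand{\dto}{\alg{Dto}}
\newcommand{\rto}{\alg{Rto}}
\newcommand{\dres}{\alg{Dreset}}
\newcommand{\rres}{\alg{Rreset}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{The Price of Truly Online Paging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An extended access graph $G$ models locality of reference that changes over
time. Its vertices are labeled by pages, and $\Delta(G)$ is the least distance
between two vertices with the same label. Fiat and Mendel gave truly online
paging algorithms, which never see $G$, whose competitive ratios with $k$ page
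slots are within a constant factor of the best possible for $G$ whenever
$\Delta(G)\geq(1+\e)k$. They conjectured that $\Delta(G)>k$ is enough.

We disprove this conjecture, and determine up to constants the factor lost by
not knowing $G$, for every lower bound on $\Delta(G)$. For
$\Delta(G)\geq(1+\e)k$ and $1/k\leq\e\leq 1/4$ it is
$\Theta(\log(1/\e)/\log\log(1/\e))$, with or without randomization. For
$\Delta(G)\geq k-f$ it is $\Theta((f+\log k)/\log(f+\log k))$ for deterministic
algorithms and $\Theta(\log k/\log\log k)$ for randomized ones. The lower bounds
hold on paths. The upper bounds are attained by one deterministic and one
randomized algorithm, which do not know $\Delta(G)$ and use $O(k\log n)$ bits
when there are $n$ pages.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Paging with Locality of Reference}

A paging algorithm serves a sequence $\sigma$ of page requests with an initially
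empty cache of $k$ slots. It pays one unit for each \emph{fault}, that is, each
request to a page outside the cache. We write $A(\sigma)$ for the cost of an
algorithm $A$, and $\opt(\sigma)$ for the optimal offline cost.

An \emph{extended access graph} \cite{FM06} is a finite undirected graph $G$
whose vertices are labeled by pages. It permits the request sequences that are
read along walks in $G$, where a walk may also stay in place. Algorithms see the
pages and not the vertices. Let $\Delta(G)$ be the least distance between two
different vertices with the same label, or $\infty$ if there are no such
vertices. Graphs with distinct labels are the \emph{ordinary} access graphs of
Borodin, Irani, Raghavan and Schieber \cite{BIRS95}.

The \emph{strict ratio} $r_A(G,k)$ is the infimum of the $r\geq0$ for which
$E[A(\sigma)]\leq r\cdot\opt(\sigma)$ on all permitted sequences. The
\emph{asymptotic ratio} also allows an additive constant. We denote by
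$r^\infty(G,k)$ and $r^\infty_\obl(G,k)$ the infima of the asymptotic ratios of
deterministic and of randomized online algorithms designed for $G$.

\subsection{Truly Online Algorithms}

Following Fiat and Mendel \cite{FM06}, an online algorithm is \emph{truly
online} if its input consists only of $k$ and the requests. It is \emph{very
strongly competitive} on a class of graphs if $r_A(G,k)=O(1+r^\infty(G,k))$ on
that class, with $r^\infty_\obl$ in place of $r^\infty$ when $A$ is randomized.

Fiat and Mendel constructed a deterministic algorithm $\dto$ and a randomized
algorithm $\rto$ that have both properties on ordinary access graphs. When
$\Delta(G)>(1+\e)k$, their bounds on the strict ratios are
$O(r^\infty(G,k)+1/\e)$ and $O(r^\infty_\obl(G,k)+1/\e)$. They also ruled out
very strong competitiveness under the condition $\Delta(G)\geq k-f$, for
$f=\omega(\log k)$ in the deterministic case and $f=k^{1-o(1)}$ in the randomized
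case. The conference version \cite{FM97} claimed a positive result for all
$\Delta(G)>k$. The full version withdrew the claim and posed it as a conjecture
\cite[Section~8]{FM06}.

\subsection{The Price of Being Truly Online}

For an integer $D\geq1$, define the \emph{price} of being truly online by
\[
\Pi(k,D)=\inf_A\ \sup_{G:\ \Delta(G)\geq D}\ \frac{r_A(G,k)}{1+r^\infty(G,k)},
\]
where $A$ is deterministic and truly online. Define $\Pi_\obl(k,D)$ in the same
way, with randomized algorithms and $r^\infty_\obl$. The conjecture asserts that
both prices are bounded for $D=k+1$. Logarithms below are binary, and all hidden
constants are absolute. Put
\[
\Lambda_\obl(k,D)=\log\Bigl(4+\frac{k}{\max\{1,D-k\}}\Bigr),\qquad
\Lambda(k,D)=\Lambda_\obl(k,D)+\max\{0,k-D\}.
\]
Our main result (Theorem~\ref{thm:price}) is that, for all $k$ and $D$,
\[
\Pi=\Theta\Bigl(\frac{\Lambda}{\log\Lambda}\Bigr),\qquad
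\Pi_\obl=\Theta\Bigl(\frac{\Lambda_\obl}{\log\Lambda_\obl}\Bigr).
\]
This result and the bounds behind it have the following consequences.
\begin{enumerate}
\item \emph{The conjecture is false.} A truly online algorithm can be very
strongly competitive on the class $\Delta(G)\geq D(k)$ if and only if
$\liminf_k D(k)/k>1$. Randomization does not move this threshold.

\item The term $1/\e$ in the bounds of \cite{FM06} can be replaced by
$\log(1/\e)$, and this is optimal for $1/k\leq\e\leq1/4$.

\item On graphs with $\Delta(G)\geq D$ and $r^\infty(G,k)\leq r$, where $r$
exceeds a certain constant, a deterministic truly online algorithm achieves
$O(r+\Lambda^{1-1/(5r)})$, and every such algorithm is subject to a lower bound
of $\Omega(\Lambda^{1-O(1/r)})$. The same holds for randomized algorithms with
$r^\infty_\obl$ and $\Lambda_\obl$. For example, every truly online algorithm has
ratio $\Omega((\log k)^{0.99})$ on some path with $\Delta(G)\geq k+\sqrt k$ and
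$r^\infty(G,k)=O(1)$.
\end{enumerate}

Both directions rest on one parameter, a doubling dimension of the sequence of
caches held by the Least Recently Used algorithm ($\lru$). It is a lower bound on
the competitive ratio of any graph, and on paths it is also an upper bound, up to
constant factors.

\subsection{Related Work}

For an ordinary access graph that is known in advance, algorithms optimal up to a
constant factor are due to Irani, Karlin and Phillips \cite{IKP96} in the
deterministic case, and to Fiat and Karlin \cite{FK95} in the randomized case.
The closest work is \cite{FM06}, and we know of no later improvement of its
bounds. For $D\leq k/2$ its impossibility results already give the lower bounds
$\Omega(k/\log k)$ and $\Omega(\log k/\log\log k)$ on the two prices.

We use $\dto$ and $\rto$ as subroutines. Lemma~\ref{lem:dim} and
Theorem~\ref{thm:path} extend the random halving adversary and the algorithm
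\alg{Maxfar} of \cite{FM06} from paths with $k+1$ pages to any number of pages.
The tree of successors in Section~\ref{sec:det} is also suggested there. Random
marking, and the method of combining algorithms by alternating between them, come
from Fiat, Karp, Luby, McGeoch, Sleator and Young \cite{FKLMSY91}. The
description of a sequence by its stack depths goes back to Mattson \emph{et al.}\
\cite{MGST70}. Our dimension is modeled on the usual doubling dimension of a
metric space.

\section{Preliminaries}

\subsection{Phases and Marking}

A request sequence is cut greedily into \emph{phases}, each a maximal segment
with at most $k$ distinct pages. A page of a phase is \emph{new} if it does not
occur in the preceding phase. If the $i$th phase has $g_i$ new pages, then
\cite{FKLMSY91}
\begin{equation}\label{eq:opt}
\opt(\sigma)\geq\tfrac12\sum_i g_i .
\end{equation}
A page is \emph{marked} once it has been requested in the current phase, and a
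\emph{marking algorithm} evicts only unmarked pages. Such an algorithm pays at
most $2\,\opt(\sigma)$ for the first and last phases together. We call the other
phases \emph{inner}.

A \emph{strategy} may also replace pages when there is no fault, and pays for
every page that it loads. Postponing the loads turns it into a paging algorithm
of no greater cost. A \emph{marking strategy} keeps all the marked pages in its
cache. It therefore begins each phase after the first with exactly the pages of
the preceding phase.

Call a set of vertices, or a subgraph, \emph{injective} if its labels are
distinct. Fix a walk in $G$. The \emph{trace} of an inner phase is the subgraph
of $G$ traversed in this phase and the preceding one. It is connected, and has
$k+g$ labels if the phase has $g$ new pages. We need the main result of
\cite{FM06} in the per-phase form in which it is proved there.

\begin{lemma}[{\cite[Sections 3--5 and 7]{FM06}}]\label{lem:FM}
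$\dto$ and $\rto$ are truly online marking algorithms that use $O(k\log n)$ bits.
In an inner phase with $g$ new pages and an injective trace, $\dto$ faults
$O(g\cdot r^\infty(G,k))$ times, and $\rto$ faults $O(g\cdot r^\infty_\obl(G,k))$
times in expectation.
\end{lemma}

The next lemma is a per-phase version of \cite[Section~6]{FKLMSY91}.

\begin{lemma}\label{lem:combine}
Two truly online marking strategies can be combined into a truly online marking
algorithm that faults at most $2\min\{c_0,c_1\}+1$ times in each inner phase,
where $c_0$ and $c_1$ are the costs of the strategies in that phase.
\end{lemma}
\begin{proof}
Simulate both strategies. On the $j$th fault of the phase, let strategy
$j\bmod 2$ serve the request, and then evict a page that this strategy does not
hold. There is such a page, and it is unmarked. So the evicted pages are distinct
pages of the preceding phase, and each has been evicted in this phase by the
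corresponding strategy. Hence at most $c_i$ faults have $j\equiv i\pmod 2$.
\end{proof}

It remains to handle traces that are not injective.

\begin{lemma}\label{lem:geom}
Let $\Delta=\Delta(G)$.
\begin{enumerate}
\item A connected set of vertices with fewer than $\Delta$ labels is injective.
\item Let $H$ be a connected subgraph with $k+g$ labels that is not injective,
and let $\delta=k+g-\Delta$. Then $\delta\geq0$, and every nonempty injective set
$X$ of vertices of $H$ contains $a,b$ with $d_H(a,b)\geq|X|-1-\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
A connected set that has $j$ labels and is not injective contains a connected set
of $j+1$ vertices. Two of these share a label, so $\Delta\leq j$. This proves the
first part, and also $\delta\geq0$.

Now add vertices of $H$ to $X$ one at a time, each adjacent to the current set,
until a label repeats. This takes at most $k+g+1-|X|$ additions. Each one raises
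the diameter of the set under $d_H$ by at most one, and the final diameter is at
least $\Delta$.
\end{proof}

\subsection{The Dimension of a Sequence}

Let $w=w_1w_2\cdots$ be a finite sequence of pages. A position $t$ is a
\emph{point} if $w_1\cdots w_t$ has at least $k$ distinct pages. For a point $t$,
let $W_t=[\lambda(t),t]$ be the longest interval ending at $t$ that has only $k$
distinct pages, and let $S_t$ be the set of these pages. Thus $S_t$ is the cache
of $\lru$, and $\lambda$ is nondecreasing.

\begin{definition}
The \emph{excess} of an interval of points $I=[s,t]$, written $e(I)$ or $e(s,t)$,
is the number of distinct pages of $w_{s+1}\cdots w_t$ outside $S_s$. The
interval is \emph{short} if $\lambda(t)\leq s$. The \emph{dimension} $\dim w$ is
the least integer $d\geq2$ such that every short interval $I$ can be partitioned
into at most $2^d$ intervals of excess at most $e(I)/2$.
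\end{definition}

The positions $[\lambda(s),t]$ carry exactly $k+e(s,t)$ pages. It follows that
excess is monotone under inclusion, and that $|S_x\setminus S_y|\leq e(I)$ for
all $x,y\in I$. Subintervals of short intervals are short. From now on let
\[
\rho=\max\{1,r^\infty_\obl(G,k)\}.
\]

\begin{lemma}\label{lem:dim}
If $G$ permits $w$, then $\dim w\leq5\rho$.
\end{lemma}
\begin{proof}
Since $G$ is undirected, every walk back and forth on the positions of $w$ gives
a permitted sequence. Let $I=[s,t]$ be short, with $h=e(I)\geq1$. Put $x_1=s$,
and let $x_{i+1}$ be the first point of $I$ after $x_i$ with
$e(x_i,x_{i+1})>h/2$. If this produces $N$ points, then they are the left ends of
a partition of $I$ into $N$ intervals of excess at most $h/2$. Let
$j=\lfloor\log N\rfloor$. It suffices to show that $j\leq4\rho$.

Every $W_{x_i}$ contains $s$. The adversary plays in periods. It starts a period
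at position $s$ with the range of indices $\{1,\dots,2^j\}$, and halves the range
in each of $j$ rounds. Suppose that the lower half ends at index $i$. With
probability $1/2$ the adversary keeps the lower half, and walks to $\lambda(x_i)$
and back to $s$. Otherwise it keeps the upper half, and walks to $x_{i+1}$ and
back.

The two possible walks together cover more than $k+h/2$ pages. More than $h/2$ of
these are missing from the online cache when the round starts, so the expected
online cost of the round is at least $h/4$. On the other hand, if index $i$
survives all the rounds, then the entire period stays inside $W_{x_i}$ and
requests at most $k$ pages. Only $k+h$ pages are ever requested. So, after
filling its cache, $\opt$ pays at most $h$ per period. Repeating the periods
gives $r^\infty_\obl(G,k)\geq j/4$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $d=\dim w$, and let $s_0<\dots<s_q$ lie in a short interval of excess at most
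$g$. Then $\sum_{i=1}^q e(s_{i-1},s_i)\leq6g\,q^{1-1/d}$.
\end{lemma}
\begin{proof}
For every $j$, the interval has a partition into at most $2^{dj}$ blocks of
excess at most $g/2^j$. An interval $[s_{i-1},s_i]$ of larger excess crosses a
boundary between blocks, so there are fewer than $2^{dj}$ such intervals. With
$J=\lfloor(\log q)/d\rfloor$, the sum is at most
\[
qg2^{-J}+\sum_{j=1}^J2^{dj}\,g2^{1-j}
\leq 2gq^{1-1/d}+4g2^{(d-1)J}\leq6gq^{1-1/d}.\qedhere
\]
\end{proof}

\section{Randomized Algorithms}\label{sec:rand}

In this section and the next, $S_t$ and $e$ refer to the request sequence. Our two
strategies share the following outline. They serve the first phase on demand. In
a later phase they serve the first request as $\lru$ would, and divide the
remaining requests into \emph{sub-phases}. A sub-phase that starts after request
$s$ starts with the cache $S_s$, and evicts only unmarked pages. When it ends,
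after request $t$, the strategy \emph{resets} its cache to $S_t$.

Let $u(s)$ be $k$ minus the number of pages that are marked after request $s$.
The set $S_s$ consists of all the marked pages and $u(s)$ unmarked ones, so the
outline describes a marking strategy. Once $u=0$ there are no more faults in the
phase, and no more sub-phases are started.

\begin{lemma}\label{lem:outline}
The reset at the end of a sub-phase $(s,t]$ costs at most $e(s,t)$. If an inner
phase has $g$ new pages, and at most $q$ of its sub-phases start with $u>32g$,
then the sum of $e(s,t)$ over its sub-phases is at most
$32g+6g\,q^{1-1/(5\rho)}$.
\end{lemma}
\begin{proof}
The caches before and after the reset are $k$-subsets of a set of $k+e(s,t)$
pages, which gives the first claim. Each page counted by $e(s,t)$ becomes marked
during $(s,t]$, so $e(s,t)\leq u(s)-u(t)$. The sub-phases that start with
$u\leq32g$ therefore contribute at most $32g$. The phase is a short interval of
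excess at most $g$, so Lemmas~\ref{lem:dim} and~\ref{lem:sum} bound the
contribution of the others.
\end{proof}

\paragraph{Strategy \rres.}
On a fault, evict a uniformly random unmarked page of the cache. A sub-phase that
starts after request $s$ ends when $\lceil u(s)/8\rceil$ more pages have been
marked.

\medskip
Let $\rto^+$ be the combination of $\rto$ and $\rres$ given by
Lemma~\ref{lem:combine}.

\subsection*{Competitive Analysis}

Consider a sub-phase $(s,t]$, and let $u=u(s)$ and $j=\lceil u/8\rceil$. There
are $e(s,t)$ faults on pages outside $S_s$. By symmetry, the pages of $S_s$ that
are missing from the cache at any moment form a uniformly random subset of those
still unmarked. The size of this subset is determined by the requests, and is at
most $e(s,t)$. At most $j$ unmarked pages of $S_s$ are requested, each while at
least $u-j+1\geq j$ of them are unmarked. They cause at most $e(s,t)$ faults in
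expectation. With the reset, the expected cost of the sub-phase is at most
$3e(s,t)$.

Now consider an inner phase with $g$ new pages whose trace is not injective. By
Lemma~\ref{lem:geom}, $g\geq\max\{1,\Delta(G)-k\}$. Each sub-phase multiplies $u$
by at most $7/8$, so the number that start with $u>32g$ is
\begin{equation}\label{eq:count}
O(1+\log(k/g))=O(\Lambda_\obl(k,\Delta(G))).
\end{equation}
By Lemma~\ref{lem:outline}, the expected cost of $\rres$ in this phase is
$O(g\Lambda_\obl^{1-1/(5\rho)})$. The other inner phases are covered by
Lemma~\ref{lem:FM}. Lemma~\ref{lem:combine} and \eqref{eq:opt} now yield:

\begin{theorem}\label{thm:rand}
$\rto^+$ is truly online, and for every extended access graph $G$,
\[
r_{\rto^+}(G,k)=O\bigl(r^\infty_\obl(G,k)+\Lambda_\obl(k,\Delta(G))^{1-1/(5\rho)}\bigr).
\]
\end{theorem}

\section{Deterministic Algorithms}\label{sec:det}

A deterministic strategy has to find pages that cannot be requested in the coming
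sub-phase. They should be far from the marked pages, so that the walk cannot
reach the vertices where it last saw them. They should also be fairly recent, so
that it cannot reach other vertices with the same labels.

\paragraph{Strategy \dres.}
Suppose that a sub-phase starts after request $s$. Let $u=u(s)$, let $M$ be the
set of marked pages, and let $R$ consist of the $|M|+\lfloor u/2\rfloor$ most
recently used pages. For each page of $R$ except the current one, define its
\emph{parent} to be the page requested immediately after its last request. A
parent is more recent than its child. So this defines a tree $T$ on $R$, in which
$M$ is a subtree containing the root. The \emph{level} of a page is its distance
from $M$ in $T$.

List $R\setminus M$ in order of decreasing level, followed by $S_s\setminus R$ in
any order. On a fault, evict the first page of the list that is unmarked and in
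the cache. The sub-phase ends when $\lceil u/8\rceil$ more pages have been marked.
It also ends after a request to a page that it has evicted, and in this case we
call it \emph{interrupted}.

\medskip
Let $\dto^+$ be the combination of $\dto$ and $\dres$ given by
Lemma~\ref{lem:combine}.

\subsection*{Competitive Analysis}

A sub-phase $(s,t]$ has $e(s,t)$ faults on pages outside $S_s$. It has one more
fault if it is interrupted, which requires $e(s,t)\geq1$. So its cost, with the
reset, is again at most $3e(s,t)$, and we only have to count the sub-phases.

Fix an inner phase with $g$ new pages whose trace $H$ is not injective. Let
$\Delta=\Delta(G)$ and $\beta=g+\max\{0,k-\Delta\}$. Then $\Delta>k-\beta$, and
$\delta\leq\beta$ in Lemma~\ref{lem:geom}.

\begin{lemma}\label{lem:safe}
A sub-phase $(s,t]$ that starts with $u\geq32\beta$ is not interrupted.
\end{lemma}
\begin{proof}
Let $s'\leq s$ be the last time at which the least recent page of $R$ was
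requested. From time $s'$ to time $t$ the walk stays in $H$, and the number of
pages it meets is at most
\[
|M|+\lfloor u/2\rfloor+\lceil u/8\rceil\leq k-3u/8+1<\Delta .
\]
By Lemma~\ref{lem:geom}, it meets each of them at a single vertex. Identify these
pages with their vertices. Then $T$ is a subtree of $H$.

By Lemma~\ref{lem:geom} again, there are $a,b\in R$ with
\begin{equation}\label{eq:far}
d_H(a,b)\geq|R|-1-\beta .
\end{equation}
Let $Q$ be the path from $a$ to $b$ in $T$. At most $\beta$ edges of $T$ lie off
$Q$. Take any $x,y\in R$, named so that the projection of $x$ on $Q$ is at least
as close to $a$ as that of $y$. The walk $a\to x\to y\to b$ in $T$ uses each edge
of $Q$ once and every other edge at most twice, so its length is at most
$|R|-1+\beta$. Replace its middle part by a shortest path in $H$, and compare
with \eqref{eq:far}. This gives
\begin{equation}\label{eq:dist}
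d_H(x,y)\geq d_T(x,y)-2\beta .
\end{equation}

Since $M$ is a subtree, \eqref{eq:far} also shows that the levels of $a$ and $b$
sum to at least $|R|-|M|-\beta=\lfloor u/2\rfloor-\beta$. Every level up to the
maximum occurs, so each of the first $g$ pages of the list has level at least
$(\lfloor u/2\rfloor-\beta)/2-g+1$. By \eqref{eq:dist}, its distance from $M$ in
$H$ is at least
\[
\frac u4-\frac{7\beta}2+\frac34\geq\frac u8+\frac54>\lceil u/8\rceil .
\]
During the sub-phase the walk starts in $M$ and visits at most $\lceil u/8\rceil$
other vertices. It therefore requests none of these $g$ pages. Before an
interruption there are at most $e(s,t)\leq g$ evictions, and they remove only
pages among these $g$. Hence no interruption occurs.
\end{proof}

Each sub-phase that starts with $u\geq32\beta$ thus multiplies $u$ by at most
$7/8$, and their number is bounded by \eqref{eq:count}. Every sub-phase marks at
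least one page, so at most $32\max\{0,k-\Delta\}$ of them start with
$32g<u<32\beta$. Lemma~\ref{lem:outline} applies with $q=O(\Lambda(k,\Delta))$.
Using Lemmas~\ref{lem:FM} and~\ref{lem:combine} and \eqref{eq:opt} as before, we
obtain:

\begin{theorem}\label{thm:det}
$\dto^+$ is deterministic and truly online, and for every extended access graph
$G$,
\[
r_{\dto^+}(G,k)=O\bigl(r^\infty(G,k)+\Lambda(k,\Delta(G))^{1-1/(5\rho)}\bigr).
\]
\end{theorem}

\section{An Algorithm for Known Paths}

The impossibility results need a good algorithm that does know the graph. Let
$G_w$ be the path whose $i$th vertex has the label $w_i$.

\begin{lemma}\label{lem:chase}
Let $d=\dim w$, and let $Y$ be a short interval of excess at most $h$ that shrinks
over time. One can maintain online a point $z\in Y$, until $Y$ is empty, so that
keeping the cache equal to $S_z$ costs at most $2dh$ after the first choice of
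$z$.
\end{lemma}
\begin{proof}
We work in iterations $i=0,1,\dots$, with $e(Y)\leq h/2^i$ at the start of
iteration $i$. If $e(Y)=0$, then all the points of $Y$ have the same cache, and
further moves are free. Otherwise, partition $Y$ into at most $2^d$ blocks of
excess at most $h/2^{i+1}$. While $Y$ meets $m\geq2$ blocks, let $z$ be the last
point of the $\lfloor m/2\rfloor$th of them, and wait until $z\notin Y$. At that
time $Y$ meets at most $\lceil m/2\rceil$ blocks. After at most $d$ choices, $Y$
lies in one block and the next iteration starts. Leaving a point chosen in
iteration $i$ costs at most $h/2^i$, and the bound follows by summing over $i$.
\end{proof}

\begin{theorem}\label{thm:path}
If $w$ has more than $k$ distinct pages and $\Delta(G_w)\geq3$, then
$r^\infty(G_w,k)$ and $r^\infty_\obl(G_w,k)$ are both $\Theta(\dim w)$.
\end{theorem}
\begin{proof}
Both ratios are at least $1$, so the lower bound is Lemma~\ref{lem:dim}. For the
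upper bound let $d=\dim w$, and suppose first that the starting position is known.
Since $\Delta(G_w)\geq3$, the requests then determine the walk.

Call a point $x$ a \emph{candidate} if $W_x$ contains all the positions visited in
the current phase. If these positions form the interval $[a,b]$, the conditions
are $x\geq b$ and $\lambda(x)\leq a$. The first point $x\geq b$ satisfies them. So
the candidates form a nonempty short interval $X$, which shrinks during the phase.
After the first phase, our strategy always holds $S_z$ for a candidate $z$.

Let $z_0$ be the candidate used at the end of the preceding phase. The current
phase begins with a page outside $S_{z_0}$, so $X$ lies on one side of $z_0$. For
$x\in X$, let $\phi(x)$ be the excess of the interval between $z_0$ and $x$. The
intervals $W_x$ and $W_{z_0}$ contain consecutive positions of the walk, so their
union is an interval. Hence $\phi(x)=|S_x\setminus S_{z_0}|\leq k$.

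For $j=0,1,\dots$ in turn, apply Lemma~\ref{lem:chase} to
$Y_j=\{x\in X:\phi(x)\leq2^j\}$ until this interval is empty. The first move costs
at most $2^j$, and the others at most $2d\cdot2^j$ in total. In an inner phase
with $g$ new pages, a candidate that survives to the end has $\phi(x)=g$. So $j$
never exceeds $\lceil\log g\rceil$, and the phase costs $O(dg)$. An unfinished
phase costs $O(dk)$. Now apply \eqref{eq:opt}.

If the starting position is unknown, follow the strategy for the leftmost starting
position that is consistent with the requests so far. This guess changes at most
$|w|$ times, which adds only a constant $O(|w|dk)$ to the cost.
\end{proof}

\section{Impossibility Results}

\subsection{Informal Exposition}

The adversary builds a path while it walks on it. In each round it either extends
the path or goes back over pages that it has seen, and the online algorithm cannot
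prepare for both. When $\Delta(G)\geq k+f$, there is room for about $\log(k/f)$
such rounds within $k$ distinct pages. If the path were simply periodic, knowing
it would not help. So the adversary brings in pages from outside the $\lru$ cache
at many different scales, which keeps the dimension small. Only the extensions
that were actually chosen become part of the graph, and the resulting path is easy
by Theorem~\ref{thm:path}.

\subsection{Bursts}

We build $w$ from a finite \emph{stack} of pages. Initially $w$ consists of $k$
distinct pages, which occupy the top of the stack in order of recency. A
\emph{step of depth $j$} appends the $j$th page of the stack to $w$, and moves
this page to the top. If all steps have depth at least $D$, then
$\Delta(G_w)\geq D$.

The steps of an interval $[s,t]$ are those that append $w_{s+1},\dots,w_t$. After
them, the pages at the positions $[\lambda(s),t]$ are the top $k+e(s,t)$ pages of
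the stack. So the next step increases the excess by one if its depth exceeds
$k+e(s,t)$, and otherwise leaves it unchanged. In particular, an interval whose
steps have depth at most $k+a$ has excess at most $a$.

A \emph{burst of height $a$} consists of $a$ consecutive steps of depth $k+a$. It
appends the pages that were at the depths $k+a,\dots,k+1$ when it began. An
interval made of $j$ steps of one burst has excess $j$.

\begin{lemma}\label{lem:burst}
Let $B=2^b$ with $b\geq2$, and let $f\geq1$. Suppose that $w$ is built from steps
of depth at most $k$ and from bursts with heights in $\{f,2f,4f,\dots\}$. Suppose
also that, among the bursts wholly contained in any short interval, at most $B$
have the greatest height. Then $\dim w\leq b+3$.
\end{lemma}
\begin{proof}
Let $I$ be short. Let $a$ be the greatest height of a burst contained in $I$, or
$0$ if there is none. Then $a\leq e(I)$. Cut out of $I$ the bursts of height $a$,
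and the parts of the at most two bursts that lie only partly in $I$. Each of these
at most $B+2$ pieces has $j\leq e(I)$ steps, and its $j+1$ points split into two
intervals of excess at most $j/2$. At most $B+3$ pieces remain. Their steps have
depth at most $k+a/2$, so their excess is at most $e(I)/2$. We have covered $I$ by
at most $3B+7\leq8B$ suitable intervals, and trimming them gives a partition.
\end{proof}

Let $\nu_B(i)$ be the largest $j$ such that $B^j$ divides $i$. The
\emph{$(c,B)$-ruler} is the sequence of bursts with heights $c\,2^{\nu_B(i)}$, for
$i=1,2,\dots$. Any $B$ consecutive multiples of $B^j$ include a multiple of
$B^{j+1}$. Hence, in any run of consecutive bursts of this ruler, fewer than $B$
have the greatest height.

\subsection{The Lower Bounds}

\begin{theorem}\label{thm:lower}
Let $k,D\geq1$ and $b\geq2$ be integers, and let $A$ be a truly online algorithm.
\begin{enumerate}
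\item There is a path $G$ with $\Delta(G)\geq D$ and $r^\infty(G,k)=O(b)$ such
that $r_A(G,k)=\Omega(\Lambda_\obl(k,D)^{1-1/b})$.
\item If $A$ is deterministic, there is such a path with
$r_A(G,k)=\Omega(\Lambda(k,D)^{1-1/b})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $B=2^b$. A path with one vertex gives $r_A(G,k)\geq1$, so in each part we may
assume that the relevant $\Lambda$ exceeds a large constant. In both parts the walk
starts at position $k$ and proceeds in periods, each of which contains $q$ rounds.
Between rounds it stands at the end of $w$.

\medskip\noindent\emph{Part 1.}
Let $f=\max\{1,D-k\}$ and $\kappa=k/f$, so that $\kappa$ is large. Let $h$ be the
least number of the form $f2^j$ that exceeds $f\sqrt{\lceil\kappa\rceil}$, and put
\[
q=\lfloor(\log\kappa)/8\rfloor,\qquad
\hat h=2h\cdot2^{\lfloor\log_Bq\rfloor}\leq2hq^{1/b}.
\]
We have $h+\hat h\leq9qk/\sqrt\kappa$ and $3^q\leq\kappa^{1/5}$. Since $\kappa$ is
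large,
\begin{equation}\label{eq:room}
h+\hat h\leq(k-1)/3^q .
\end{equation}
The stack has $k+\hat h$ pages. For $0<L\leq k$, an \emph{$L$-filler} is the
shortest initial run of bursts of the $(f,4)$-ruler that has at least $L$ steps.
It has at most $\lceil\kappa\rceil$ bursts, so all their heights are below $h$. It
therefore has fewer than $L+h$ steps.

Let $x$ denote the current length of $w$. At the start of a period, set
$y=x+k-1$. In each round let $L=y-x$, and consider the following extension of $w$.
It begins with an $(L/3)$-filler, which ends at some position $z$. It continues
with one burst, namely the first burst of the $(h,B)$-ruler that has not yet been
appended in this period. The height $a$ of this burst satisfies
$h\leq a\leq\hat h/2$. A fair coin chooses between two moves.
\begin{description}
\item[Forward:] Append the extension, and walk to its end $z+a$.
\item[Backward:] Discard the extension, walk to position $z-k+1$ and back to $x$,
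and set $y\leftarrow z$.
\end{description}
After $q$ rounds, close the period by appending a $k$-filler and a burst of height
$\hat h$, and walking to the end.

We claim that $L\geq(k-1)/3^{i-1}$ in round $i$. This holds for $i=1$. If it holds
in round $i$, then \eqref{eq:room} gives $x+L/3\leq z<z+a\leq x+2L/3$, so either
move leaves $y-x\geq L/3$. This proves the claim. It also shows that $y$ never
increases within a period and that $x<y\leq x+k-1$, so both moves are well defined.

\smallskip\noindent\emph{The online cost.}
The two possible moves of a round together cover the positions $[z-k+1,z+a]$ of the
extended sequence. These carry $k+a$ distinct pages: the first $k$ positions carry
$S_z$, because all depths exceed $k$, and the burst adds $a$ others. At least $h$
of these pages are missing from the cache of $A$ when the round starts. The coin is
independent of that cache, since $A$ has seen only the earlier requests. So the
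expected cost of $A$ is at least $qh/2$ per period.

\smallskip\noindent\emph{The offline cost.}
The rounds of a period stay within $[y-k+1,y]$, for the final value of $y$. The
closing part has fewer than $k+h+\hat h\leq2k$ steps. A period thus splits into
three segments with at most $k$ pages each, and each segment can be served with at
most $\hat h$ loads once the cache is full.

Run $N$ periods. For some outcome of the adversary's coins we get a path $G_w$ and
a permitted sequence $\sigma$ with $E[A(\sigma)]\geq Nqh/2$ and
$\opt(\sigma)\leq k+3N\hat h$. For large $N$ it follows that
$r_A(G_w,k)\geq q^{1-1/b}/13$, and $q=\Theta(\Lambda_\obl(k,D))$.

\smallskip\noindent\emph{The graph.}
All depths are at least $k+f$, so $\Delta(G_w)\geq k+f\geq\max\{D,3\}$. Consider
the bursts contained in a short interval, and let $a$ be their greatest height. If
$a<h$, they lie in a single filler, and fewer than $4$ have height $a$. If
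$h\leq a<\hat h$, they lie in a single period, and those of height at least $h$
form a run of the $(h,B)$-ruler. So fewer than $B$ have height $a$. Finally, a
short interval has at most $k$ points, and so contains at most one burst of height
$\hat h$. Lemma~\ref{lem:burst} and Theorem~\ref{thm:path} give
$r^\infty(G_w,k)=O(b)$.

\medskip\noindent\emph{Part 2.}
In view of Part 1, it suffices to prove a bound of $\Omega((k-D)^{1-1/b})$ when
$k-D$ is large. We may assume that $D\geq3$. Put
\[
q=\lfloor(k-D)/2\rfloor,\qquad
\hat h=2\cdot2^{\lfloor\log_Bq\rfloor}\leq2q^{1/b}\leq k,
\]
and again use $k+\hat h$ pages. The walk now follows every extension of $w$
immediately. A period opens with $D$ steps of depth $k$, which request $D$ distinct
pages. In each round, the adversary picks a page at a depth $j\leq k+1$ that is
missing from the cache of $A$.
\begin{itemize}
\item If $j\leq D$, the page occurs in the part of $w$ appended in this period.
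Walk back to it and return.
\item If $D<j\leq k$, append a step of depth $j$.
\item If $j=k+1$, append the first burst of the $(1,B)$-ruler that has not yet been
appended in this period.
\end{itemize}
In each case the missing page is requested, so $A$ pays at least $q$ per period.
The period closes with a burst of height $\hat h$, followed by $k$ steps of depth
$k$.

The first $i$ bursts of the ruler have at most $\sum_{j\geq0}2^ji/B^j\leq2i$ steps.
The opening and the rounds therefore visit at most $D+2q\leq k$ positions. So a
period again splits into three segments with at most $k$ pages each, and costs
$\opt$ at most $3\hat h$. With enough periods, $r_A(G_w,k)\geq q^{1-1/b}/7$.

All depths exceed $D$, so $\Delta(G_w)\geq D$. The last $k$ steps of a period append
$k$ distinct pages, and the next burst begins with a page outside this set. So all
the bursts contained in a short interval belong to one period. They either include
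the single burst of height $\hat h$ of that period, or form a run of the ruler.
Lemma~\ref{lem:burst} and Theorem~\ref{thm:path} give $r^\infty(G_w,k)=O(b)$.
\end{proof}

We can now determine the two prices.

\begin{theorem}\label{thm:price}
For all integers $k,D\geq1$,
\[
\Pi(k,D)=\Theta\Bigl(\frac{\Lambda(k,D)}{\log\Lambda(k,D)}\Bigr),\qquad
\Pi_\obl(k,D)=\Theta\Bigl(\frac{\Lambda_\obl(k,D)}{\log\Lambda_\obl(k,D)}\Bigr).
\]
The algorithms $\dto^+$ and $\rto^+$ attain these bounds for all $D$
simultaneously.
\end{theorem}
\begin{proof}
Write $\Lambda=\Lambda(k,D)$. It is at least $2$, and is nonincreasing in $D$. With
$x=(\ln\Lambda)/(5\rho)$,
\[
\frac{\Lambda^{1-1/(5\rho)}}{\rho}=\frac{5\Lambda}{\ln\Lambda}\,x\exp(-x)
\leq\frac{2\Lambda}{\ln\Lambda}.
\]
Since $\rho\leq1+r^\infty_\obl(G,k)\leq1+r^\infty(G,k)$, the upper bound follows
from Theorem~\ref{thm:det}. For the lower bound, take $b=1+\lceil\log\Lambda\rceil$
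in Theorem~\ref{thm:lower}. This gives a path with $r_A(G,k)=\Omega(\Lambda)$ and
$r^\infty_\obl(G,k)\leq r^\infty(G,k)=O(\log\Lambda)$. The randomized case is the
same, with $\Lambda_\obl$ and Theorem~\ref{thm:rand}.
\end{proof}

The last choice of $b$ also shows that a guarantee
$r_A(G,k)\leq c_1r^\infty(G,k)+c_2$ on the class $\Delta(G)\geq D$ requires
$c_2\geq\Omega(\Lambda)-O(c_1\log\Lambda)$, and likewise for randomized algorithms
with $\Lambda_\obl$. So the additive terms $O(\Lambda)$ and $O(\Lambda_\obl)$ that
follow from Theorems~\ref{thm:det} and~\ref{thm:rand} are optimal.

\section{Implementation}

Besides the data of $\dto$ or $\rto$, our algorithms store the $k$ most recently
used pages in order, each with its successor and its mark. They also store the real
and simulated caches, the eviction list, and a few counters. This takes
$O(k\log n)$ bits, and the additional work per request is polynomial in $k$ and
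$\log n$. Resets occur only in the simulation, so the real cache changes only on
faults. A sub-phase may end on a hit, however, and we do not claim the very cheap
processing of hits that is achieved in \cite{FM06}.

\section{Concluding Remarks}

The condition $\Delta(G)\geq(1+\e)k$ of Fiat and Mendel is exactly what very strong
competitiveness requires of a class defined by $\Delta$, and outside this range the
loss is now known up to a constant factor. The set of pages in
Theorem~\ref{thm:lower} does not grow with the number of periods. The lower bounds
therefore persist if the algorithm is allowed any additive constant that depends
only on $k$ and $n$.

Two questions remain open.
\begin{enumerate}
\item On graphs of ratio at most $r$, the exponent of $\Lambda$ is $1-\Theta(1/r)$.
What is the right constant in this exponent?
\item Is there a polynomial time algorithm that is given $G$ and is very strongly
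competitive on all extended access graphs? This was asked in \cite{FM06}. By
Theorem~\ref{thm:lower}, such an algorithm must make use of $G$ even on paths with
$\Delta(G)>k$.
\end{enumerate}

\end{document}
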